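# Anisotropy of Quasiparticle Lifetimes beyond Perturbation Theory in an Interacting Graphene Sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-resolved photoemission has linked an anomaly in the electron dynamics of graphite to long-lived states at the $M$-point saddle. We prove that this protection survives in the full many-body dynamics of a half-filled honeycomb sheet with weak short-range interactions of strength $U$. An electron near $M$ loses a probability of at most $U^2$, up to logarithms, during times longer than any power of $1/U$, uniformly in the sample size. For the Hubbard interaction, an electron of the same band energy on the $\Gamma$–$K$ line starts to decay at a rate of at least order $U^2$.

---

The lifetime of a hot electron is set by the decay channels that energy and momentum conservation leave open. In a crystal these channels vary across the Brillouin zone, so states of equal energy can have very different lifetimes. Such conclusions usually rest on the golden rule or on a partial sum of diagrams. Whether a channel that is closed at that level stays closed in the exact dynamics is a separate question.

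Graphite is a natural test case. Moos *et al.* [1] found a plateau in its relaxation rate between 1.1 and 1.5 eV. Using the bands of a single sheet [2], they suggested that an electron at the $M$-point cannot create an electron–hole pair. A *GW* calculation gave a similar anomaly [3]. Near the Dirac points, trigonal warping forbids pair creation for some directions [4,5]. The closest theory is that of Basko [5], who found undamped quasiparticles there and argued that they persist order by order. He noted that nonperturbative effects were not excluded. A collective triplet mode has also been proposed as an additional decay channel [6].

Rigorous results have addressed other questions. Giuliani and Mastropietro constructed the imaginary-time correlations of the weakly interacting sheet [7]. Stability and lifetime bounds are known for gapped systems [8,9], and slow umklapp has been proved in low-density states [10]. We know of no published bound on the real-time lifetime of a hot electron in the gapless, half-filled sheet that goes beyond the golden-rule time $U^{-2}$.

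Here we prove that the lifetime near $M$ exceeds every power of $1/U$. The bound includes all multi-pair, exchange and collective processes. The difficulty is that pairs of arbitrarily low energy exist, so the electron sits exactly at the edge of a continuum. We handle this with a scale-by-scale change of variables, which borrows from similarity renormalization [11], from the power counting of Ref. [7], and from the dressing of a slow particle by massless quanta [12].

We take a periodic honeycomb lattice of $L\times L$ cells, with $L$ a multiple of 12 and with unit hopping and bond length. The bond vectors are $u_{1,2}=(\pm\sqrt3/2,-1/2)$ and $u_3=(0,1)$. Electrons and holes, created by $a^\dagger(p)$, have energy
$$\varepsilon(p)=|s(p)|,\qquad s(p)=\sum_a e^{ip\cdot u_a}.$$
This vanishes conically at $\pm K$, where $K=(4\pi/3\sqrt3,0)$, and has a saddle of height 1 at $M=(0,2\pi/3)$. The Hamiltonian is
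$$H=H_0+UV,\qquad H_0=\sum\varepsilon\,a^\dagger a .$$
Here $V$ is any Hermitian finite-range sum of two- and four-fermion terms that respects the lattice, spin, charge and particle–hole symmetries. The Hubbard interaction $\sum(n_\uparrow-\frac12)(n_\downarrow-\frac12)$ is an example.

Fix an integer $N\ge1$ and set
$$\delta=|U|^{12N+16},\qquad n=36N+48 .$$
Let $L\ge1/\delta$. Let $\rho$ be any translation-invariant stationary state whose energy per cell is within $\delta^3$ of the ground-state value. With $c_k^\dagger$ creating a spin-up conduction electron, define
$$G(k,t)=\mathrm{Tr}\,\rho\,\{c_k(t),c_k^\dagger\}.$$
We call $|G|^2$ the survival probability. The sign $\lesssim$ allows a factor $C\,|\ln|U||^{C}$, where $C$ may depend on $N$ and $V$ but not on $U$, $L$ or the scale under discussion.

**Theorem.** There is a radius $\kappa>0$, independent of $N$ and $V$, such that the following holds for $|U|\le U_0(N,V)$.

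(A) For every allowed momentum with $|k-M|\le\kappa$ there is a real $E(k)$, with $|E(k)-\varepsilon(k)|\lesssim|U|$, such that
$$\big|G(k,t)-e^{-iE(k)t}\big|\lesssim U^2\qquad\text{for all }|t|\le|U|^{-N}.\tag{1}$$

(B) For the Hubbard interaction and $k_*=3K/4$, where also $\varepsilon=1$, there are constants $c,\gamma,t_0>0$ such that
$$1-|G(k_*,t)|^2\ge c\,U^2t\qquad\text{for }t_0\le t\le|U|^{-\gamma}.\tag{2}$$

We begin with the kinematic input, which extends the one-pair picture of Ref. [1].

**Lemma.** There is a constant $C_1\ge1$ such that the following holds for small $\sigma$. Suppose that any number of excitations have total energy at most $1+\sigma$, and total momentum within $\sigma$ of $M$ or $M\pm K$. Then one of them lies within $C_1\sigma$ of $M$, and the others together have energy at most $C_1\sigma$.

To see this, put $z_a=e^{ip\cdot u_a}$. Since $z_1z_2z_3=1$, Newton's identity gives $\sum z_a^3=s^3-3|s|^2+3$. Hence
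$$\ell(p)^2:=\tfrac18\sum_a|1-z_a^3|^2=\tfrac14\big(3|s|^2-\mathrm{Re}\,s^3\big)\le\tfrac14\varepsilon^2(3+\varepsilon).$$
The function $\ell$ is subadditive by the triangle inequality in $\mathbb C^3$. It is Lipschitz and equals 1 at $M$ and $M\pm K$. If $m$ is the largest energy present, then
$$1-C\sigma\le(1+\sigma)\sqrt{(3+m)/4},$$
so $m\ge1-C'\sigma$. The other excitations therefore have total energy $O(\sigma)$. Every momentum lies within $C_0\varepsilon(p)$ of $\pm K$, for an absolute constant $C_0$. The most energetic excitation is thus within $O(\sigma)$ of $M$ or $M\pm K$. Since $\varepsilon(M\pm K)=2$, it is near $M$. ∎

Because $\nabla\varepsilon(M)=0$, we can fix $\kappa$ so small that some smooth periodic function $e(p)$ equals $\varepsilon(p)$ for $|p-M|\le5C_1\kappa$ and satisfies $|\nabla e|\le1/(8C_0)$ everywhere.

We next set up the bookkeeping. Let $\mathcal H$ be the Hilbert–Schmidt space, on which operators act from the left. Put $\Omega=\rho^{1/2}$ and $\hat H=[H,\cdot]$, so that $\hat H\Omega=0$. The hot particle is described on the auxiliary space
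$$\mathcal K=\ell^2(\text{cells};\mathbb C^4)\otimes\mathcal H,\qquad \mathbf H=e(\hat p)+\hat H .$$
The four components are electron or hole, with either spin. We use both the Hilbert norm and $\|\Psi\|_1=\sum_y\|\Psi_y\|$.

Let $\psi_x$ stand for the operators $c,c^\dagger$ in cell $x$. Colons denote normal ordering in the free Fermi sea, with the zero modes at $\pm K$ half occupied. A *monomial* is a term in the expansion of a normal-ordered polynomial in $a^\dagger$ and $a$, and its factors are its *legs*. We write $E_+$ and $E_-$ for the total energies it creates and annihilates, and $m$ for its largest leg energy. Its frequency is $\omega=E_+-E_-$. On $\mathcal K$ we add to $\omega$ the recoil $e(p')-e(p)$ of the hot particle.

We use two classes of even, translation-invariant polynomials of bounded degree, whose legs all have energy at most $C\lambda$. The class $\mathcal A_\lambda$ consists of sums of terms $\sum w_d(x_1,\dots,x_d):\!\psi_{x_1}\cdots\psi_{x_d}\!:$ with $d\ge2$ and
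$$\sum_{x_2,\dots,x_d}|w_d(0,x_2,\dots,x_d)|\Big(1+\lambda\sum|x_i|\Big)^\alpha\lesssim\lambda^{2-d}.$$
The class $\mathcal B_\lambda$ consists of sums of terms $\sum w_d(y',y;x_1,\dots,x_d)\,|y'\rangle\langle y|\otimes:\!\psi_{x_1}\cdots\psi_{x_d}\!:$ with $d\ge0$, momentum transfer $|p'-p|\le C\lambda$, and
$$\sum_{y',x_1,\dots,x_d}|w_d(y',0;x_1,\dots,x_d)|\Big(1+|y'|+\lambda\sum|x_i|\Big)^\alpha\lesssim\lambda^{-d}.$$
These bounds are required for every $\alpha$, with constants depending on $\alpha$. A small momentum transfer is at most $C_0(E_++E_-)$, so the recoil is at most $(E_++E_-)/8$.

Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $T_\mu$ multiply every leg by $\chi(\varepsilon/\mu)$. In either class, each field can be smeared with $\chi(\varepsilon/C\lambda)$ without changing the operator. This smearing has range $1/\lambda$ and bounded $\ell^1$ norm. A smeared field has norm $\lesssim\lambda$, and a contraction of two smeared fields is $\lesssim\lambda^2$. Four rules follow.

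(i) *Products.* Up to additive constants, $[\mathcal A_\lambda,\mathcal A_\lambda]\subset\mathcal A_\lambda$. Indeed, the two orderings of a contraction differ by the on-site anticommutator. In a term of the commutator with $l$ contractions, one line can therefore be taken on-site. The others contribute $\lambda^{2(l-1)}$, and
$$\lambda^{2-d}\lambda^{2-d'}\lambda^{2(l-1)}=\lambda^{2-(d+d'-2l)}.$$
The same count gives $[\mathcal A_\lambda,\mathcal B_\lambda]\subset\mathcal B_\lambda$ and $\mathcal B_\lambda\mathcal B_\lambda\subset\mathcal B_\lambda$. Elements of $\mathcal A_\lambda$ have norm $\lesssim\lambda^2$ per cell. Elements of $\mathcal B_\lambda$ have norm $\lesssim1$ for both norms on $\mathcal K$.

(ii) *Filters.* Multiplying each monomial by a smooth function of $\omega/\lambda$ preserves both classes. Since $|\omega|\le C\lambda$, such a function is a superposition of factors $e^{i\omega\tau}$ whose weight decays rapidly in $\lambda\tau$. The factor $e^{i\omega\tau}$ acts on each field through the smooth Bloch matrix, whose norm is $\varepsilon$, and on the hot particle through the recoil. After smearing, these are convolutions whose weighted norms grow only polynomially in $\lambda\tau$.

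(iii) *Extraction.* For $\theta$ comparable to $\lambda$, split each field into $\chi(\varepsilon/\theta)\psi_x$, an annihilator $\beta_x$ of excitations above $\theta$, and a creator of such excitations. Suppose that every monomial of $Y\in\lambda\mathcal A_\lambda$ has an annihilator of energy at least $2\theta$. Then the terms without a $\beta$ sum to zero, and $Y=\sum Q_x\beta_x$. The same holds for $Y\in\lambda\mathcal B_\lambda$, with $\sum_x\|Q_x\|\lesssim1$ for fixed $y$.

If every monomial of $Y\in\lambda\mathcal A_\lambda$ also has such a creator, then $Y=\sum\beta_x^\dagger Q_{xx'}\beta_{x'}$. The row and column sums of $\|Q_{xx'}\|$ are $\lesssim\lambda$. For Hermitian $Y$ this gives
$$\pm Y\lesssim\sum_{\varepsilon\ge\theta}\varepsilon\,a^\dagger a.\tag{3}$$

(iv) *Locality.* For an operator $O$ of definite parity, let $\|O\|_*=\sum_x\|[\psi_x,O\}\|$, with the graded commutator. Commuting one field at a time gives, for $X\in\mathcal A_\lambda$,
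$$\|[X,O]\|\lesssim\lambda\|O\|_*,\qquad\sum_x\|[[X,\psi_x],O\}\|\lesssim\|O\|_* .\tag{4}$$
In the same way, the decomposition of $Y\in\lambda\mathcal A_\lambda$ in (iii) satisfies $\sum_x\|[Q_x,O\}\|\lesssim\lambda\|O\|_*$. The matrix elements of $Z\in\mathcal B_\lambda$ satisfy $\sum_{y'}\|Z_{y'y}\|_*\lesssim1/\lambda$.

We will keep terms up to order $U^n$, and these have at most $D=2n+2$ legs. Call a monomial *balanced* if it has both a creator and an annihilator of energy at least $m/2D$. Any monomial with $|\omega|\le m/4$ is balanced, because the recoil bound then gives $\min E_\pm\ge\frac12\max E_\pm\ge m/2$. Call an operator *$\lambda$-regular* if each of its monomials is balanced or has $|\omega|\le\lambda$. Its monomials with $m\ge4\lambda$ are then all balanced.

We now transform the Fermi sea. Set
$$\lambda_j=2^{-j}\lambda_0,\qquad b_r=(8D)^r,\qquad b_*=b_{n+2},\qquad\theta_j=4b_n\lambda_j .$$
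The constant $\lambda_0$ depends on $N$. It is so small that all the fixed multiples of it that occur below are much smaller than $\kappa$. Let $J$ be the last index with $\lambda_J\ge\delta$.

Starting from the bare fields and $V_0=UV$, we define successive *frames*
$$\psi^{(j+1)}=e^{iX_j}\psi^{(j)}e^{-iX_j},\qquad X_j=\sum_{r=1}^nU^rX_{j,r},\qquad0\le j<J.$$
In the new frame, $H_0+V_j$ becomes $e^{-i\,\mathrm{ad}X_j}(H_0+V_j)$. Its coefficient of order $r$ is $i\omega X_{j,r}+S_r$. Here $S_r$ is the coefficient $V_{j,r}$ of $V_j$ plus nested commutators built from lower orders.

Let $F$ be smooth and even, with $F(u)=0$ for $|u|\le\frac14$ and $F(u)=1$ for $|u|\ge\frac12$. Write $F_j=F(\omega/\lambda_j)$ and choose
$$X_{j,r}=i\omega^{-1}F_jT_{b_r\lambda_j}S_r,\qquad V'_{j,r}=(1-F_jT_{b_r\lambda_j})S_r ,\tag{5}$$
omitting $T$ when $j=0$. Then put
$$V'_j=\sum_{r\le n}U^rV'_{j,r},\qquad V_{j+1}=T_{b_*\lambda_{j+1}}V_j',\qquad R_j=V_j'-V_{j+1}.$$
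These operations preserve Hermiticity and all the symmetries of $H$. We need to control the supports and the sizes of the resulting terms.

*The operator $V'_j$ is $\lambda_{j+1}$-regular.* For $j=0$ this is immediate from (5). Let $j\ge1$, and assume that $V_j$ is $\lambda_j$-regular. A monomial of $V'_{j,r}$ with $m\le b_r\lambda_j$ has $|\omega|\le\lambda_j/2$ by (5).

Now let $m>b_r\lambda_j$. The generators entering $S_r$ have legs of energy at most $2b_{r-1}\lambda_j$. The largest leg must therefore come from a monomial of $V_j$, which is balanced. The two large legs of that monomial exceed $b_r\lambda_j/2D=4b_{r-1}\lambda_j$, so no generator can contract them. The resulting monomial is balanced too, which completes the induction.

It follows that every monomial of $R_j$ has a creator and an annihilator of energy at least $b_*\lambda_{j+1}/2D\ge2\theta_{j+1}$. For $j\ge1$ the legs of $X_j$ have energy at most $\theta_j/2$. Hence *the modes above $\theta_j$ are the same in frame $j$ and in all later frames.*

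*The sizes are $V_{j,r}\in\lambda_j\mathcal A_{\lambda_j}$ and $X_{j,r}\in\mathcal A_{\lambda_j}$, uniformly in $j$.* We use induction on $r$. Let $W_{i,r}=S_r-V_{i,r}$ at step $i\ge1$, and let $W_{0,r}=S_r$ at step 0. By (i), (ii) and the induction hypothesis, $W_{i,r}\in\lambda_i\mathcal A_{\lambda_i}$. Iterating (5) gives
$$V_{j,r}=\sum_{i<j}\;\prod_{l=i}^{j-1}\big(1-F_lT_{b_r\lambda_l}\big)\,T_{b_*\lambda_j}W_{i,r}.\tag{6}$$
On the range of $T_{b_*\lambda_j}$ we have $|\omega|\le C\lambda_j$. Only a bounded number of the factors therefore differ from 1, and these are covered by (ii). The sum over $i$ costs a logarithm. It remains to show that $T_{b_*\lambda_j}W_{i,r}\in\lambda_j\mathcal A_{\lambda_j}$.

For $d\ge4$ this follows from $\lambda_i^{3-d}\le\lambda_j^{3-d}$. For $d=2$, spin and charge conservation reduce the kernel to a $2\times2$ matrix $\hat w(p)$, whose derivatives of order $\alpha$ are $\lesssim\lambda_i^{1-\alpha}$. The threefold rotation makes $\hat w(K)$ diagonal. The mirror that exchanges the sublattices makes it a multiple of the identity. Inversion gives the same multiple at $-K$, and particle–hole symmetry reverses its sign. Thus $\hat w(\pm K)=0$. On the support of the cutoff, the derivatives of every order $\alpha\ge0$ are then $\lesssim\lambda_j^{1-\alpha}$, as required. The bound on $X_{j,r}$ follows from (ii).

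Collecting the steps, we have the exact identity
$$H=H_0+V_j'+\sum_{i<j}R_i+\sum_{i\le j}\Delta_i+\text{const}.\tag{7}$$
Here $H_0$ and $V'_j$ are written in frame $j+1$, and $R_i$ in frame $i+1$. The Taylor remainder $\Delta_i$ is an average of elements of $U^{n+1}\lambda_i\mathcal A_{\lambda_i}$, written in frames between $i$ and $i+1$. By (4) and Gronwall's inequality, $\|\cdot\|_*$ changes by at most a factor 2 across all frames, since $|U|$ times any power of $\ln|U|$ is small. Therefore
$$\|[\Delta_i,O]\|\lesssim\delta^3\|O\|_* .\tag{8}$$

The true state is almost empty in the last frame. Take $j=J-1$ in (7) and write $V'_{J-1}=V_J+R_{J-1}$. By (3) and the invariance of the high modes, $\pm\sum_{i<J}R_i\le\frac12H_0$ for small $U$. The terms $V_J$ and $\sum\Delta_i$ have norm $\lesssim\delta^3$ per cell. Comparing the energy of $\rho$ with that of the Fermi sea of frame $J$ gives $\mathrm{Tr}\rho H_0\lesssim\delta^3L^2$. By translation invariance, an annihilator $\beta_x$ of frame $j\ge1$ with threshold $\theta_j$ then obeys
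$$\|\beta_x\Omega\|\lesssim(\delta^3/\lambda_j)^{1/2}.\tag{9}$$

We turn to the hot electron. Let $\zeta(p)$ be a smooth bump, equal to 1 within $3\kappa$ of $M$ and supported within $4\kappa$. Let $A_y^\dagger$ be the Fourier transform of $\zeta(p)a^\dagger(p)$ in frame 1, and define the embedding
$$I\Psi=\sum_yA_y^\dagger\Psi_y .$$
From $V'_0$ take the part with one creator $a^\dagger(p')$ and one annihilator $a(p)$ weighted by $\zeta(p')\zeta(p)$, and apply $T_{b_*\lambda_1}$ to the other legs. Replacing these two operators by $|p'\rangle\langle p|$ defines a $\lambda_1$-regular operator $Y_1$ on $\mathcal K$.

For $|p-M|\le2\kappa$, this operator accounts for every monomial of $[V_0',a^\dagger(p)]$ whose annihilators all lie below $2\theta_1$. To check this, recall that $V'_0$ has $|\omega|\le\lambda_1$. The creators of such a monomial therefore satisfy the hypothesis of the Lemma with $\sigma=3\kappa$. One of them is near $M$, the rest are soft, and the recoil bound applies. If one of the other legs had energy above $b_*\lambda_1$, these legs would be balanced and would include an annihilator above $2\theta_1$. So all of them lie below $b_*\lambda_1$, and every cutoff in $Y_1$ equals 1 on this monomial. Using (iii) for the remaining monomials, we obtain, on momenta within $2\kappa$ of $M$,
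$$\hat HI=I(\mathbf H+Y_1)+(\text{terms ending in }\beta\text{ with threshold }\theta_1)+(\text{the term }[\Delta_0,A^\dagger]).\tag{10}$$

Next we dress the hot particle at each scale $1\le j<J$. Let $\tilde Y$ be $Y_j$ re-expanded in frame $j+1$ through order $n$. We seek $Z_j=\sum_{r=1}^nU^rZ_{j,r}$ and $Y_j'$ such that, through order $n$,
$$(1+Z_j)Y_j'=\tilde Y(1+Z_j)+[e(\hat p)+H_0+V_j',Z_j].\tag{11}$$
At order $r$ this reads $Y'_{j,r}=\omega Z_{j,r}+S_r$, where now
$$S_r=\tilde Y_r+\sum_{q<r}\big(\tilde Y_qZ_{j,r-q}-Z_{j,r-q}Y'_{j,q}+[V'_{j,q},Z_{j,r-q}]\big).$$
As in (5), we choose
$$Z_{j,r}=-\omega^{-1}F_jT_{b_r\lambda_j}S_r,\qquad Y_{j+1}=T_{b_*\lambda_{j+1}}Y_j' .$$

The support argument applies again. A leg above $b_r\lambda_j$ must come from a balanced monomial of $Y_j$, $Y_j'$ or $V_j'$, and the lower-order $X$ and $Z$ cannot contract its two large legs. Hence $Y_j'$ is $\lambda_{j+1}$-regular, and every monomial of $Y'_j-Y_{j+1}$ has an annihilator above $2\theta_{j+1}$.

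The size argument has one new feature, namely the part $y_j(\hat p)$ of $Y_j$ without legs. Spin, charge and particle–hole symmetry act irreducibly on $\mathbb C^4$, so $y_j$ is a scalar. We claim that the coefficients of $y_j$ and their derivatives are $\lesssim1$, that those of $Y_j-y_j$ lie in $\lambda_j\mathcal B_{\lambda_j}$, and that $Z_{j,r}\in\mathcal B_{\lambda_j}$.

In the induction on $r$, both $\tilde Y_q$ and $Y'_{j,q}$ equal $y_{j,q}$ plus an element of $\lambda_j\mathcal B_{\lambda_j}$. The scalar therefore enters $S_r-Y_{j,r}$ only through $[y_{j,q},Z_{j,r-q}]$. This commutator lies in $\lambda_j\mathcal B_{\lambda_j}$, because the momentum transfer is at most $C\lambda_j$. By (i), so do all the other terms of $S_r-Y_{j,r}$. The analogue of (6) now proves the claim. For $d\ge2$ we use $\lambda_i^{1-d}\le\lambda_j^{1-d}$, and for $d=0$ the increments sum to $\lesssim\sum\lambda_i$. The filter removes the terms without legs from $Z_j$.

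These operators give an almost exact eigenvector. Let $f$ be a smooth, normalized spin-up electron packet with momenta within $\delta^{1/4}$ of $k$, so that $\|f\|_1\lesssim\delta^{-1/4}$. Put
$$\mathcal Z_j=(1+Z_j)\cdots(1+Z_{J-1}),\qquad\Psi_j=\mathcal Z_j(f\otimes\Omega),\qquad\mathcal Z_J=1.$$
Then $\|\mathcal Z_j-1\|\lesssim|U|$ in both norms. The total momentum shift is at most $C\lambda_0$, so (10) applies to $\Psi_1$. The legs of $Z_j$ have energy at most $\theta_j/2$. An annihilator $\beta$ with threshold $\theta_i$, $i\le j$, thus commutes with $\mathcal Z_j$ and reaches $\Omega$, where (9) bounds it.

By (7) and (11), the vector $(\mathbf H+Y_j)\Psi_j-(1+Z_j)(\mathbf H+Y_{j+1})\Psi_{j+1}$ has four contributions. We list their $\|\cdot\|_1$ norms in units of $\|f\|_1$.

- The terms beyond order $n$ in $\tilde Y$ and in (11) give $\lesssim\delta^3$.
- The commutators $[\Delta_i,Z_j]$ give $\lesssim\delta^3/\lambda_j\le\delta^2$, by (8) and (iv).
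- The term $(1+Z_j)(Y_j'-Y_{j+1})$ gives $\lesssim(\delta^3/\lambda_j)^{1/2}\le\delta$, by (iii) and (9).
- For $i<j$, the commutators $[R_i,Z_j]=\sum_x[Q_x,Z_j]\beta_x$ give $\lesssim(\lambda_i/\lambda_j)(\delta^3/\lambda_i)^{1/2}\lesssim\delta^{1/2}$, by (iv) and (9).

At the last scale $\|Y_J-y_J\|\lesssim\delta$, and $\hat H\Omega=0$. Define $E=e+y_J$ and $\Phi=I\Psi_1$. Summing over the scales and using (10), we find
$$\big\|\hat H\Phi-I\mathcal Z_1\big(E(\hat p)f\otimes\Omega\big)\big\|\lesssim\delta^{1/2}\|f\|_1\lesssim\delta^{1/4}.\tag{12}$$

The embedding $I$ is nearly a contraction on these vectors. Let $\Xi=\mathcal Z(g\otimes\Omega)$, where $\mathcal Z$ is $\mathcal Z_1$ or $\mathcal Z_1-1$. The anticommutation relations give
$$\|I\Xi\|^2\le\|\Xi\|^2+\sum_{y,y'}\|A_{y'}\Xi_y\|\,\|A_y\Xi_{y'}\| .$$
Each $A_y$ commutes with $\mathcal Z$, so by (9) the double sum is $\lesssim\delta^3\|g\|_1^2$. We apply this to $g=(E(\hat p)-E(k))f$, whose $\ell^2$ norm is $\lesssim\delta^{1/4}$, and to $g=f$. Together with (12), this yields
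$$\|(\hat H-E(k))\Phi\|\lesssim\delta^{1/4},\qquad\|\Phi-A^\dagger(f)\Omega\|\lesssim|U| .\tag{13}$$

The operator $A^\dagger(f)$ differs from the bare $c^\dagger(f)$ by at most $\|[X_0,c^\dagger(f)]\|$. This commutator has the form $O(f)=\sum f_yO_y$, where the $O_y$ are odd polynomials of size $|U|$ with summable kernels. Hence
$$\|O(f)\|^2\le\|\{O(f)^\dagger,O(f)\}\|\le\sum_y\|\{O_y^\dagger,O_0\}\|\lesssim U^2 .$$
It follows that $\|\Phi-c^\dagger(f)\Omega\|\lesssim|U|$ and, by (9), that $\|c(f)\Omega\|\lesssim|U|$. In particular $\|\Phi\|\ge\frac12$. Since $\hat H$ is self-adjoint, (13) lets us replace $E(k)$ by its real part.

By Chebyshev's inequality, all but $\lesssim U^2$ of the spectral weight of $c^\dagger(f)\Omega$ lies within $\delta^{1/8}$ of $E(k)$. The removal part of $G$ has weight $\|c(f)\Omega\|^2\lesssim U^2$. Therefore
$$\Big|\sum_p|\hat f(p)|^2G(p,t)-e^{-iE(k)t}\Big|\lesssim U^2+|t|\,\delta^{1/8}.$$
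Finally we use the Lieb–Robinson bound [13]. For odd local operators it states that $\|\{O_x(t),O'_0\}\|\le Ce^{C|t|-|x|}$, uniformly in $L$ and in $|U|\le1$. Near $M$ it gives $|G(p,t)-G(k,t)|\le C(1+|t|)^3|p-k|$. For $|t|\le|U|^{-N}$, both $|t|\delta^{1/8}$ and $|t|^3\delta^{1/4}$ are at most $U^2$. This proves (A). ∎

The situation at $k_*$ is different because the electron moves with speed $\sqrt3$, which exceeds the Dirac speed $3/2$. Let $\nu$ be the spectral measure of $G(k_*,t)$. Let $\nu_\Theta$ be the corresponding measure for $\Theta^\dagger=[V,c_{k_*}^\dagger]$. The equation of motion gives the exact relation
$$(\omega-1)^2\,\nu(d\omega)=U^2\,\nu_\Theta(d\omega).\tag{14}$$

At $U=0$, the measure $\nu_\Theta^0$ includes the emission of a spin-down pair with momenta $K+q_2$ and $-K+q_3$. Take both $q_i$ of small length $q$, at angles $\pm\varphi$ to the electron's velocity. The energy mismatch is
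$$q(3-2\sqrt3\cos\varphi)+O(q^2),$$
which has a simple zero near $\varphi=30^\circ$. The overlap of the Bloch spinors has modulus $\frac12\cos\varphi+O(q)$ and does not vanish there. All contributions to $\nu^0_\Theta$ are positive. It therefore gives weight at least $cw$ to any interval of length $w\gg1/L$ close to $\omega=1$.

The Fourier transforms of $\nu_\Theta$ and $\nu_\Theta^0$ differ by at most $C|U|^{1/3}(1+|t|)^C$. For the change of dynamics, this follows from Duhamel's formula and the Lieb–Robinson bound. For the change of state, note that $\mathrm{Tr}\rho H_0\le C|U|L^2$ in the bare frame. Splitting the excitations at energy $|U|^{1/3}$ shows that their number per cell is at most $C|U|^{2/3}$. Every nonconstant normal-ordered product of fields then has expectation at most $C|U|^{1/3}$. The freely evolved anticommutator is a sum of such products and a constant, with total weight at most $C(1+|t|)^C$.

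Testing both measures against a smooth bump now gives $\nu_\Theta([1+1/t,\,1+2/t])\ge c/t$ for $t_0\le t\le|U|^{-\gamma}$, provided $\gamma$ is small. By (14), $\nu$ gives this interval weight at least $cU^2t/4$. Again by (14), $\nu$ has weight at least $\frac12$ within $1/2t$ of $\omega=1$. Inserting these two sets into
$$1-|G|^2=\iint\big[1-\cos((\omega-\omega')t)\big]\,\nu(d\omega)\,\nu(d\omega')$$
proves (B). ∎

The theorem also bears on the role of temperature and disorder. A Gibbs state has excess energy at most $k_BT\ln16$ per cell, so (A) holds whenever this is below $\delta^3$. At weak coupling, no multi-pair or collective process in the clean, cold sheet can drain the saddle point on the time scales of (1). Faster decay must come from an ingredient outside these hypotheses. This is consistent with the acceleration that Moos *et al.* observed on sputtering and heating [1], although we do not derive that effect.

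The result has definite limits. We have not estimated $U_0$, and we have not shown that the lifetime is strictly infinite. Interlayer hopping, electron–hole asymmetry, phonons and the unscreened Coulomb tail are not included. The theorem therefore makes no numerical prediction for the rates measured in graphite.

In summary, the protection of saddle-point electrons proposed in Ref. [1] holds in the exact dynamics of a weakly interacting graphene sheet. Near $M$ the probability loss stays of order $U^2$, up to logarithms, beyond every power of $1/U$. For the Hubbard interaction, the loss at the same band energy on the $\Gamma$–$K$ line grows at least as $U^2t$ during a time window that diverges as $U\to0$.

---

[1] G. Moos, C. Gahl, R. Fasel, M. Wolf and T. Hertel, Phys. Rev. Lett. **87**, 267402 (2001).

[2] P. R. Wallace, Phys. Rev. **71**, 622 (1947).

[3] C. D. Spataru, M. A. Cazalilla, A. Rubio, L. X. Benedict, P. M. Echenique and S. G. Louie, Phys. Rev. Lett. **87**, 246405 (2001).

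[4] L. E. Golub, S. A. Tarasenko, M. V. Entin and L. I. Magarill, Phys. Rev. B **84**, 195408 (2011).

[5] D. M. Basko, Phys. Rev. B **87**, 165437 (2013).

[6] G. Baskaran and S. A. Jafari, Phys. Rev. Lett. **89**, 016402 (2002); M. Ebrahimkhas and S. A. Jafari, arXiv:0902.1246.

[7] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **293**, 301 (2010).

[8] M. B. Hastings, *The stability of free Fermi Hamiltonians*, arXiv:1706.02270.

[9] C. Yin and A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).

[10] *Slow umklapp and emergent continuous translation symmetry in low-density states of interacting fermions*, arXiv:2612.15863.

[11] S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993); F. Wegner, Ann. Phys. (Leipzig) **3**, 77 (1994).

[12] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973); A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
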